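\documentclass[10pt]{amsart}
\usepackage{mathrsfs, amsmath, amsthm, amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Coh}{\mathbf{Coh}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Characterizing Artin stacks]{A characterization of Artin stacks among the stacks associated to flat Hopf algebroids}
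\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stacks produced by Tannaka duality are quotients of affine schemes by flat groupoids which satisfy no finiteness condition. We determine which of them are Artin stacks of finite type over a quasi-excellent ring $R$.

The main result is an algebraization theorem. If $(A,\Gamma)$ is a flat Hopf algebroid such that $A$ is Noetherian and $\Gamma$ is finitely presented over $A\otimes_R A$, then its stack is an intersection of open substacks of an Artin stack of finite type.

We deduce an fpqc version of Artin's theorem on flat groupoids, an extension to stacks of Hashimoto's theorem on pure subalgebras, and a criterion for a weakly Tannakian category to come from an Artin stack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Artin proved that the quotient of a scheme by a flat and finitely presented groupoid has a smooth cover \cite[Theorem~6.1]{ARTIN}, and To\"en extended this to higher stacks \cite{TOEN}. It therefore makes no difference whether Artin stacks are defined by means of smooth covers or of fppf covers.

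Tannaka duality leads to a larger class of stacks, because a fiber functor only provides an fpqc cover. These stacks are determined by their categories of quasi-coherent sheaves \cite{LURIE,SCHAEPPI,STEFANICH}, and Sch\"appi showed that every weakly Tannakian category consists of the coherent sheaves on one of them \cite{SCHAEPPI}. His theorem does not say when the result is an Artin stack. For gerbes over a field the answer is known: Deligne showed that a Tannakian category with a tensor generator has a fiber functor over a finite extension of the base field \cite[Corollaire~6.20]{DELIGNE}.

The aim of this paper is to answer the question for all flat Hopf algebroids over a quasi-excellent ring. One cannot do this by approximating the given cover, since there are morphisms of finite type which are coverings for the fpqc topology but not for the fppf topology \cite{ANDRE_FIOROT}. A new cover has to be constructed.

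\subsection{Noetherian stacks and the algebraization theorem}

Throughout the paper $R$ is a quasi-excellent ring, for example a field, $\mathbb{Z}$, or a complete Noetherian local ring. All stacks are fpqc stacks over $R$, and products without a subscript are taken over $R$. As in \cite{NAUMANN,SCHAEPPI}, a stack $X$ is called \emph{algebraic} if it has affine diagonal and admits a faithfully flat morphism $\Spec A\to X$, called a \emph{presentation}. Equivalently, $X$ is associated to a flat Hopf algebroid $(A,\Gamma)$. We reserve the term \emph{Artin stack} for the usual notion, which requires a smooth cover.

The diagonal of $X$ is of finite type, or of finite presentation, precisely when $A\otimes A\to\Gamma$ is. These conditions are much weaker than the hypothesis of Artin's theorem, which concerns the units $A\to\Gamma$. They hold for \emph{every} presentation of an Artin stack of finite type with affine diagonal.

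\begin{dfn}\label{dfn:noetherian}
A morphism $p\colon N\to X$ from an affine scheme to an algebraic stack is \emph{pure} if $p^{\ast}\colon\QCoh(X)\to\QCoh(N)$ is faithful. The stack $X$ is \emph{Noetherian} if it receives a pure morphism from a Noetherian affine scheme.
\end{dfn}

Presentations are pure, so $X$ is Noetherian whenever $A$ is. A pure morphism need not be flat.

\begin{dfn}\label{dfn:localization}
Let $Y$ be an Artin stack of finite type over $R$, and let $\Sigma\subseteq\lvert Y\rvert$ be stable under generization. The \emph{localization} $Y_\Sigma$ is the full substack of those morphisms $T\to Y$ whose image lies in $\Sigma$. It is the intersection of the open substacks containing $\Sigma$.
\end{dfn}

An algebra is \emph{essentially of finite type} (respectively \emph{essentially smooth}) if it is a ring of fractions of an algebra of finite type (respectively a smooth algebra). Our main result reads as follows.

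\begin{thm}\label{thm:algebraization}
For an algebraic stack $X$ over $R$, the following are equivalent.
\begin{enumerate}
\item[i)] The stack $X$ is Noetherian and its diagonal is of finite presentation.
\item[ii)] The stack $X$ is a localization of an Artin stack of finite type over $R$ with affine diagonal.
\item[iii)] The stack $X$ is associated to a Hopf algebroid $(A,\Gamma)$ such that $A$ is essentially of finite type over $R$, the units $A\to\Gamma$ are essentially smooth, and $\Gamma$ is finitely presented over $A\otimes A$.
\end{enumerate}
\end{thm}

No resolution property is assumed. For the spectrum of a field $K$ over a field $k$, the theorem reduces to the result of V\'amos that $K$ is finitely generated if $K\otimes_k K$ is Noetherian \cite{VAMOS}.

\subsection{Artin's theorem for the fpqc topology}

A stack $X$ is \emph{limit preserving} if $\colim X(B_i)\to X(\colim B_i)$ is an equivalence for every filtered diagram of $R$-algebras.

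\begin{thm}\label{thm:artin}
For an algebraic stack $X$ over $R$, the following are equivalent.
\begin{enumerate}
\item[i)] The stack $X$ is an Artin stack of finite type over $R$.
\item[ii)] The stack $X$ is limit preserving.
\item[iii)] The diagonal of $X$ is of finite type, and there is a pure morphism $V\to X$ from an affine scheme of finite type over $R$.
\item[iv)] The stack $X$ is Noetherian, its diagonal is of finite presentation, and there is a surjective morphism $V\to X$ from a scheme of finite type over $R$.
\end{enumerate}
\end{thm}

The equivalence of i) and ii) says that, for limit preserving stacks with affine diagonal, an fpqc cover is as good as a smooth one. When $X$ is an affine scheme, the equivalence of i) and iii) says that a pure subalgebra of a finitely generated algebra is finitely generated. This is a theorem of Hashimoto \cite{HASHIMOTO}, who proved it over every Noetherian base, building on work of Fogarty \cite{FOGARTY}. It contains Hilbert's finiteness theorem for the invariants of linearly reductive groups.

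\subsection{An application to weakly Tannakian categories}

Recall from \cite[Definition~1.1.1]{SCHAEPPI} that a symmetric monoidal abelian $R$-linear category $\ca{A}$ is \emph{weakly Tannakian} if every object is a quotient of a dualizable one and there is a \emph{fiber functor}, that is, a faithful exact strong symmetric monoidal $R$-linear functor $w\colon\ca{A}\to\Mod_B$. In this situation $\ca{A}$ is the category of finitely presentable comodules of a flat Hopf algebroid $(B,\Gamma)$ \cite[Theorem~2.1.1]{SCHAEPPI}.

\begin{thm}\label{thm:tannakian}
Let $\ca{A}$, $w$ and $(B,\Gamma)$ be as above.
\begin{enumerate}
\item[i)] If $B$ is Noetherian and $\Gamma$ is finitely presented over $B\otimes B$, then $\ca{A}$ has a fiber functor over an $R$-algebra essentially of finite type, and it is the category of coherent sheaves on a localization of an Artin stack of finite type.
\item[ii)] There is a symmetric monoidal $R$-linear equivalence $\ca{A}\simeq\Coh(Y)$, for an Artin stack $Y$ of finite type over $R$ with affine diagonal, if and only if $\Gamma$ is finitely generated over $B\otimes B$ and there is a faithful right exact strong symmetric monoidal $R$-linear functor $\ca{A}\to\Mod_{B'}$ with $B'$ finitely generated over $R$.
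\end{enumerate}
\end{thm}

\subsection{The proof strategy}

Artin's criteria \cite{ARTIN,HALL_RYDH_CRITERIA} do not apply to Theorem~\ref{thm:algebraization}, because the stacks in question need not be limit preserving. We find a substitute in \S\ref{section:mono}. Every morphism from an affine scheme to $X$ factors through a stack which is affine over $X$ and is a subfunctor of a scheme of finite type, and the local structure of such subfunctors can be determined. In \S\ref{section:charts} we construct a flat morphism from the spectrum of a complete local ring through each point of $X$, and we descend it to a ring essentially of finite type. The theorems are deduced in \S\ref{section:proofs}.

Several ingredients are adapted from earlier work. The limit argument in Proposition~\ref{prop:factorization} is of the kind used by Rydh \cite{RYDH}. Monomorphisms of Noetherian schemes were studied by Ferrand \cite{FERRAND}, and \S\ref{section:mono_structure} treats the analogous problem when the source is only a sheaf. Lifting smooth covers along infinitesimal neighborhoods and passing to the limit by Tannaka duality is the method of Alper, Hall and Rydh \cite{AHR}; see also \cite{BHATT,HALL_RYDH}. The idea of applying Popescu's theorem to a system of equations together with its relations is due to Conrad and de Jong \cite{CONRAD_DEJONG}.

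The proofs use both that $R$ is quasi-excellent and that the diagonal is affine. We make no claim outside this setting.

\section{Noetherian stacks}\label{section:noetherian}

In this section we show that coherent sheaves on a Noetherian stack behave as expected, and we use this to pass from formal points to actual ones.

\subsection{Recollections}

Let $X$ be an algebraic stack with presentation $u\colon U=\Spec A\to X$. Every morphism from an affine scheme to $X$ is affine, and every stack which is affine over $X$ is algebraic. Properties of affine morphisms to $X$ are defined by base change to $U$. We write $\lvert X\rvert$ for the set of field-valued points up to common extension, with the quotient topology from $\lvert U\rvert$. This space is quasi-compact and does not depend on $U$.

A ring homomorphism $A\to C$ is \emph{pure} if $M\to M\otimes_A C$ is injective for all $A$-modules $M$. This is equivalent to faithfulness of $-\otimes_A C$, and it is stable under base change. Apart from standard commutative algebra and deformation theory, we use the following results.

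\begin{enumerate}
\item[(R1)] Flatness and finite presentation of modules, and finite presentation of algebras, descend along pure ring homomorphisms \cite[Tags 08XD, 08XE]{STACKS}.
\item[(R2)] Let $\Phi\colon\QCoh(X)\to\Mod_B$ be a cocontinuous strong symmetric monoidal functor, and put $C=\Phi(u_\ast\cO_U)$. There are a ring homomorphism $A\to C$ and a natural isomorphism $C\otimes_B\Phi(F)\cong C\otimes_A u^\ast F$. If $C$ is faithfully flat over $B$, then $\Phi\cong\xi^\ast$ for some $\xi\colon\Spec B\to X$. Symmetric monoidal isomorphisms between pullback functors come from unique isomorphisms of morphisms, and a morphism of algebraic stacks is an equivalence if its pullback functor is \cite[Proposition~4.3.3, Corollary~4.3.6, Theorem~1.2.1]{SCHAEPPI}.
\item[(R3)] The quotient of a scheme by a flat and finitely presented groupoid is an Artin stack \cite[Tag 06FI]{STACKS}. An Artin stack with affine diagonal is an fpqc stack \cite[Tag 0GRH]{STACKS}.
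\item[(R4)] A regular homomorphism of Noetherian rings is a filtered colimit of smooth ones (Popescu's theorem, \cite[Tag 07GC]{STACKS}).
\item[(R5)] If $H$ is a quotient of the henselization of a local ring essentially of finite type over $R$, then the fibers of $H\to\widehat{H}$ are geometrically integral \cite[\S18.7 and Th\'eor\`eme~18.9.1]{EGA}.
\end{enumerate}

\begin{lemma}\label{lemma:flat_pure}
Let $\xi\colon T\to X$ be a morphism from an affine scheme, and let $T\times_X U=\Spec C$. Then $\xi$ is flat if and only if $\xi^\ast$ is exact, and $\xi$ is pure if and only if $A\to C$ is pure.
\end{lemma}

\begin{proof}
The functor $u_\ast$ is exact and faithful, and $\xi^\ast u_\ast M\cong M\otimes_A C$. Hence $-\otimes_A C$ is exact or faithful if $\xi^\ast$ is. Conversely, $u^\ast(-)\otimes_A C$ is the composite of $\xi^\ast$ with pullback along the faithfully flat morphism $\Spec C\to T$. Hence $\xi^\ast$ is exact or faithful if $-\otimes_A C$ is.
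\end{proof}

\subsection{Coherent sheaves}

A quasi-coherent sheaf $F$ on a Noetherian stack is called \emph{coherent} if $u^\ast F$ is finitely generated. All subsheaves below are quasi-coherent.

\begin{prop}\label{prop:coherent}
Let $X$ be a Noetherian algebraic stack.
\begin{enumerate}
\item[i)] A quasi-coherent sheaf is coherent if and only if its subsheaves satisfy the ascending chain condition, and in that case it is finitely presented.
\item[ii)] Every quasi-coherent sheaf is the filtered union of its coherent subsheaves.
\item[iii)] If $X'\to X$ is affine and of finite type, then it is of finite presentation and $X'$ is Noetherian.
\item[iv)] If $I\subseteq\cO_X$ is an ideal and $F'\subseteq F$ are coherent, then there is an integer $c$ such that $F'\cap I^{n+c}F\subseteq I^nF'$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a pure morphism $p\colon N\to X$ with $N$ Noetherian and affine. Since $p^\ast$ is faithful, the unit $E\to p_\ast p^\ast E$ is injective for all $E$. For a subsheaf $F'\subseteq F$, let $F'_N$ be the image of $p^\ast F'$ in $p^\ast F$. Taking $E=F/F'$ shows that $F'$ is the kernel of $F\to p_\ast(p^\ast F/F'_N)$. Thus the order preserving map $F'\mapsto F'_N$ is injective. In particular, coherent sheaves satisfy the ascending chain condition.

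For a finitely generated submodule $M\subseteq p^\ast F$, let $F^M$ be the kernel of $F\to p_\ast(p^\ast F/M)$. The functor $p_\ast$ preserves filtered colimits, so $F$ is the filtered union of the $F^M$. We have $(F^M)_N\subseteq M$, so each $F^M$ satisfies the ascending chain condition. If $F$ itself satisfies it, then $F=F^M$ for some $M$, and therefore $p^\ast F=M$ is finitely presented. By (R1) and Lemma~\ref{lemma:flat_pure}, so is $u^\ast F$. This proves i) and ii).

In iii), the scheme $X'\times_X N$ is Noetherian, pure over $X'$, and finitely presented over $N$, so the claim follows from (R1). For iv), apply iii) to the spectrum of $\bigoplus I^n$. The sheaf $\bigoplus I^nF$ is coherent on this stack. By i), its subsheaf $\bigoplus(F'\cap I^nF)$ is generated in degrees at most $c$ for some $c$.
\end{proof}

It follows that $\QCoh(X)$ is the category of ind-objects of the abelian category $\Coh(X)$. Every monomorphism in it is a filtered colimit of monomorphisms of coherent sheaves. To prove that a morphism $\xi\colon T\to X$ from an affine scheme is flat, it therefore suffices to show that $\xi^\ast$ preserves the latter.

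\subsection{Formal points}

\begin{lemma}\label{lemma:thickening}
Let $T$ be an algebraic stack and $I\subseteq\cO_T$ a nilpotent ideal. If the closed substack $T_0$ defined by $I$ is an affine scheme, then so is $T$.
\end{lemma}

\begin{proof}
Let $H^i(F)$ be the cohomology of the \v{C}ech complex of $F\in\QCoh(T)$ for a presentation $V\to T$. This complex is exact in $F$ and commutes with filtered colimits, and $H^0(F)=\Hom(\cO_T,F)$. If $IF=0$, then it is the Amitsur complex of a module on $T_0$ for the cover $V\times_T T_0\to T_0$, so $H^1(F)=0$. Filtering by powers of $I$ gives $H^1(F)=0$ for all $F$.

Thus $H^0$ is exact and cocontinuous. If $F\neq0$, then $H^0(F)$ surjects onto $H^0(F/IF)\neq0$. Hence $\cO_T$ is a finitely presentable projective generator, and pullback along $T\to\Spec H^0(\cO_T)$ is an equivalence. We conclude by (R2).
\end{proof}

\begin{prop}\label{prop:effectivity}
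Let $X$ be a Noetherian algebraic stack, let $I\subseteq\cO_X$ be an ideal, and let $X_n$ be the closed substack defined by $I^{n+1}$. Let $(B,\fn)$ be a complete Noetherian local $R$-algebra, and put $B_n=B/\fn^{n+1}$. Then every compatible system of flat morphisms $\xi_n\colon\Spec B_n\to X_n$ is induced by a flat morphism $\xi\colon\Spec B\to X$.
\end{prop}

\begin{proof}
Finitely generated $B$-modules are the same as compatible systems of finitely generated $B_n$-modules. The formula $\Phi(F)=\varprojlim\xi_n^\ast F$ therefore defines a right exact strong symmetric monoidal functor on $\Coh(X)$. It extends to a cocontinuous one $\Phi\colon\QCoh(X)\to\Mod_B$ with $B_n\otimes_B\Phi\cong\xi_n^\ast$.

Put $C=\Phi(u_\ast\cO_U)$. The algebra $B_n\otimes_B C$ is the coordinate ring of $\Spec B_n\times_X U$, so it is faithfully flat over $B_n$. For a finitely generated $B$-module $M$, the kernel of $M\to M\otimes_B C$ is thus contained in $\bigcap\fn^nM=0$. Hence $B\to C$ is pure. By (R2), the $C$-module $C\otimes_B C\cong C\otimes_A\Gamma$ is flat. By (R1), $C$ is flat over $B$, and it is faithfully flat because it is pure. Now (R2) gives a morphism $\xi$ with $\xi^\ast\cong\Phi$ which induces the $\xi_n$. It is a morphism over $R$ because this can be checked modulo the powers of $\fn$.

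To see that $\xi$ is flat, let $F'\subseteq F$ be coherent. Since $\xi_n$ is flat over $X_n$, the kernel of $\xi_n^\ast F'\to\xi_n^\ast F$ is $\xi_n^\ast K_n$, where
\[
K_n=(F'\cap I^{n+1}F)/I^{n+1}F'.
\]
By Proposition~\ref{prop:coherent}~iv), the maps $K_{n+c}\to K_n$ vanish. The kernel $\varprojlim\xi_n^\ast K_n$ of $\xi^\ast F'\to\xi^\ast F$ is therefore zero.
\end{proof}

\section{Subfunctors of schemes of finite type}\label{section:mono}

\subsection{A factorization result}

The next proposition explains how the finiteness of the diagonal enters.

\begin{prop}\label{prop:factorization}
Let $X$ be a Noetherian algebraic stack whose diagonal is of finite presentation, and let $T=\Spec D\to X$ be a morphism. For every sufficiently large finitely generated $R$-subalgebra $D_0\subseteq D$, the induced morphism $T\to X\times\Spec D_0$ factors through a stack $Z$ such that $Z\to X$ is affine and of finite type and $Z\to\Spec D_0$ is a monomorphism.
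\end{prop}

\begin{proof}
By Proposition~\ref{prop:coherent}, the $\cO_X$-algebra corresponding to $T$ is the filtered union of its subalgebras of finite type. Let $X_j$ be their spectra. Write $X_j\times_X U=\Spec B_j$ and $T\times_X U=\Spec B$, so that $B=\bigcup B_j$. The diagonal of $X_j$ corresponds to a homomorphism
\[
\delta_j\colon B_j\otimes B_j\to B_j\otimes_A\Gamma .
\]
It is of finite presentation, since it factors as the diagonal $X_j\to X_j\times_X X_j$ of a morphism of finite type followed by a base change of the diagonal of $X$.

The target of $\delta_j$ is generated over its source by a fixed finite set of generators of $\Gamma$ over $A\otimes A$. The colimit of the $\delta_j$ is the surjection $B\otimes B\to B\otimes_D B$. Hence $\delta_j$ is surjective for some $j$, which we now fix. Its kernel $J$ is finitely generated, and $X_j$ is a sheaf of sets whose diagonal is a closed immersion.

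Put $S=\Spec D_0$, and let $Z$ be the schematic image of $T$ in $X_j\times S$. It is affine and of finite type over $X$, and $Z\times_X U=\Spec B'$, where $B'\subseteq B$ is generated by $B_j$ and $D_0$. The morphism $Z\to S$ is a monomorphism if $Z\times_S Z\to X_j\times X_j$ factors through the diagonal, that is, if $J$ maps to zero in $B'\otimes_{D_0}B'$.

The graph $T\to X_j\times T$ is a closed immersion, so $B$ is generated by $B_j$ and $D$. The colimit of the rings $B'\otimes_{D_0}B'$ over all $D_0$ is therefore $B\otimes_D B$, in which $J$ vanishes. Since $J$ is finitely generated, it vanishes for all sufficiently large $D_0$.
\end{proof}

\subsection{The local structure of subfunctors}\label{section:mono_structure}

Let $S$ be an affine scheme of finite type over $R$, and let $Z\subseteq S$ be a subfunctor which is a Noetherian algebraic stack. We say that $T\to S$ \emph{lies in} $Z$ if it factors through $Z$. Since $Z$ is an fpqc sheaf, this can be checked on a faithfully flat cover of $T$. In particular, $\lvert Z\rvert$ is the set of points $z\in S$ for which $\Spec\kappa(z)$ lies in $Z$. Its topology may be finer than the one induced from $S$.

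We begin with a lemma from commutative algebra.

\begin{lemma}\label{lemma:algebraic_ideal}
Let $(H,\fm)$ be as in (R5), let $J\subseteq\widehat{H}$ be a proper ideal, and put $B=\widehat{H}/J$. If $B\otimes_H B$ is flat over $B$, then $J$ is generated by $J\cap H$.
\end{lemma}

\begin{proof}
After dividing by $J\cap H$ we may assume that $H\to B$ is injective, and we have to show that $J=0$. Put $C=B\otimes_H\widehat{H}$, and let $JC$ be the finitely generated ideal generated by $1\otimes J$. The quotient $C/JC=B\otimes_H B$ is flat over $B$, so the map $JC/\fm JC\to C/\fm C$ is injective. It is also zero, because $J\subseteq\fm\widehat{H}$. By Nakayama's lemma, $JC$ is annihilated by some $c\in1+\fm C$.

The ring $C$ is flat over $B$. For a prime $\fq$ of $B$, the ring $C/\fq C$ therefore embeds in $\kappa(\fq)\otimes_H\widehat{H}$, which is a domain by (R5). The image of $c$ in it is nonzero, since $\fq C\subseteq\fm C\neq C$. As $B$ has a finite filtration with quotients of the form $B/\fq$, it follows that $c$ is not a zero divisor in $C$. Hence $JC=0$. Finally, $\widehat{H}\to C$ is injective, being a flat base change of $H\to B$.
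\end{proof}

\begin{prop}\label{prop:local_structure}
Let $z\in\lvert Z\rvert$, and let $H$ be the henselization of $\cO_{S,z}$. There is a proper ideal $J_z\subseteq H$ with the following properties.
\begin{enumerate}
\item[i)] The scheme $\Spec H/J_z$ lies in $Z$ and is flat over $Z$.
\item[ii)] If $B'$ is a complete Noetherian local ring, then every morphism $\Spec B'\to Z$ which sends the closed point to $z$ factors through $\Spec H/J_z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $(O,\fm)$ for $\cO_{S,z}$. The stack $Z\times_S\Spec O/\fm^{n+1}$ is a nilpotent thickening of $\Spec\kappa(z)$, so it is an affine scheme $\Spec B_n$ by Lemma~\ref{lemma:thickening}. The map $O/\fm^{n+1}\to B_n$ is surjective, because it is so modulo the nilpotent ideal generated by $\fm$. Hence $B=\varprojlim B_n$ is a quotient $\widehat{O}/J$, and $B/\fm^{n+1}B=B_n$.

Let $I\subseteq\cO_Z$ be generated by the prime ideal of $z$. Then $\Spec B_n$ is flat over the closed substack defined by $I^{n+1}$, being obtained from it by localization on $S$. By Proposition~\ref{prop:effectivity}, the scheme $\Spec B$ lies in $Z$ and is flat over $Z$. Since $Z\to S$ is a monomorphism, $\Spec B\times_Z\Spec B$ is the spectrum of $B\otimes_O B$, so this ring is flat over $B$. The multiplication $H\otimes_O H\to H$ is flat, so $B\otimes_H B$ is flat over $B$ as well.

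By Lemma~\ref{lemma:algebraic_ideal}, $B$ is the completion of $H/J_z$, where $J_z=J\cap H$. Part i) follows by faithfully flat descent. In ii), the map $O\to B'$ extends to $\widehat{O}$. Modulo the $(n+1)$-st power of the maximal ideal of $B'$ it factors through $B_n$, for every $n$. Thus it annihilates $J$.
\end{proof}

\begin{cor}\label{cor:complete_points}
Let $X$ be a Noetherian algebraic stack whose diagonal is of finite presentation, and let $B$ be a complete Noetherian local ring. Every morphism $\Spec B\to X$ factors through $\Spec O$, for a local homomorphism $O\to B$ with $O$ essentially of finite type over $R$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:factorization} and \ref{prop:coherent}~iii), the morphism factors through a stack $Z\subseteq S$ as above, hence through $\Spec H/J_z$. The ideal $J_z$ is finitely generated, so it comes from an ideal $J'$ of a local ring $O'$ of an \'etale neighborhood of $z$. Put $O=O'/J'$. Then $H/J_z$ is faithfully flat over $O$, so $\Spec O$ lies in $Z$.
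\end{proof}

The last result of this section will allow us to pass from local rings to open sets.

\begin{prop}\label{prop:openness}
Suppose that $\Spec\cO_{S,s}$ lies in $Z$. Then every sufficiently small open neighborhood $\Sigma$ of $s$ in $\lvert Z\rvert$ is stable under generization in $S$ and satisfies $S_\Sigma\subseteq Z$.
\end{prop}

\begin{proof}
We first show that $J_z=0$ for all $z$ near $s$. Write $S=\Spec D$. Let $\eta$ be an associated point of $S$ which specializes to $s$, and let $D_\eta$ be the integral closure of $D$ in $\kappa(\eta)$. It is finite over $D$ because $R$ is quasi-excellent. The kernel $K_\eta$ of
\[
\cO_Z\otimes_D D_\eta\to\cO_Z\otimes_D\kappa(\eta)
\]
is therefore coherent. Its pullback along the flat morphism $\Spec\cO_{S,s}\to Z$ vanishes, so its support is a closed set which does not contain $s$. Remove from $\lvert Z\rvert$ these finitely many supports, as well as the preimages of the closures of the other associated points of $S$. Let $z$ be one of the remaining points, and put $B=H/J_z$.

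Since $\Spec B$ is flat over $Z$ and $K_\eta$ vanishes at $z$, the map $B\otimes_D D_\eta\to B\otimes_D\kappa(\eta)$ is injective. The ring $H\otimes_D D_\eta$ is a finite product of henselizations $D_i$ of local rings of $D_\eta$. These are normal local domains, and $D_i\otimes_D\kappa(\eta)$ is the field of fractions $L_i$ of $D_i$. Thus the nonzero ring $D_i/J_zD_i$ embeds in $L_i/J_zL_i$, which forces $J_zL_i=0$. It follows that $J_z$ is contained in every prime $\fq$ of $H$ over $\eta$.

The scheme $\Spec\cO_{S,\eta}$ lies in $Z$, so $B_\fq$ is flat over $\cO_{S,\eta}$. Hence $(J_z)_\fq/\fm_\eta(J_z)_\fq$ embeds in $H_\fq/\fm_\eta H_\fq=\kappa(\fq)$. Its image is zero, so $(J_z)_\fq=0$ by Nakayama's lemma. Every associated prime of $H$ lies over one of the points $\eta$. We conclude that $J_z=0$, and by descent that $\Spec\cO_{S,z}$ lies in $Z$.

Let $\Sigma\subseteq\lvert Z\rvert$ be an open set consisting of such points. For $z\in\Sigma$, the preimage of $\Sigma$ in $\Spec\cO_{S,z}$ is open and contains the closed point, so $\Sigma$ is stable under generization in $S$. Finally, let $T\to S$ be a morphism of affine schemes with image in $\Sigma$, and let $V\to Z$ be a presentation. The spectrum of each local ring of $T$ lies in $Z$, so $V\times_S T\to T$ is faithfully flat over each of them. It is therefore faithfully flat, and $T$ lies in $Z$.
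\end{proof}

\section{Presentations which are essentially of finite type}\label{section:charts}

\subsection{Localizations of Artin stacks}

We first reduce Theorem~\ref{thm:algebraization} to the construction of a presentation which is essentially of finite type. The following lemma is a variant of Nagata's construction of the ring $D(t)$.

\begin{lemma}\label{lemma:nagata}
Let $D$ be a Noetherian ring, and let $\Sigma\subseteq\Spec D$ be stable under generization. There is a ring of fractions of $D[t]$ whose spectrum has image $\Sigma$ in $\Spec D$.
\end{lemma}

\begin{proof}
Invert all polynomials which are nonzero modulo every $\fp\in\Sigma$. For $\fp\in\Sigma$, the prime $\fp[t]$ contains none of them. A prime $\fq\notin\Sigma$ is not contained in any $\fp\in\Sigma$, so a polynomial whose coefficients generate $\fq$ has been inverted. The fiber over $\fq$ is thus empty.
\end{proof}

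\begin{prop}\label{prop:spreading}
Let $X$ be an algebraic stack whose diagonal is of finite presentation. If $X$ has a presentation $U=\Spec A$ with $A$ essentially of finite type over $R$, then $X$ is a localization of an Artin stack $Y$ of finite type with affine diagonal.
\end{prop}

\begin{proof}
Write $U$ as a cofiltered intersection of affine open subschemes $U_\lambda$ of an affine scheme of finite type. The scheme $G=U\times_X U$ is affine and finitely presented over $U\times U$. Its unit, inverse and composition are morphisms of finitely presented schemes over $U$, $U^2$ and $U^3$, and the axioms of a groupoid are finitely many equations between morphisms of finitely presented schemes over powers of $U$. By \cite[\S8]{EGA}, $G$ is the restriction to $U$ of a groupoid $G_\lambda$ on some $U_\lambda$ which is affine and of finite type over $U_\lambda\times U_\lambda$.

The locus where the source map of $G_\lambda$ is not flat is closed and does not meet $G$. It therefore misses the restriction $G_\mu$ of $G_\lambda$ to some $U_\mu$. By (R3), $Y=[U_\mu/G_\mu]$ is an Artin stack of finite type with affine diagonal.

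Since $U\times_Y U=G$, the stack $X$ is the full substack of those $T\to Y$ which lift to $U$ locally in the fpqc topology. The morphism $U\to Y$ is affine and flat, so its image $\Sigma$ is stable under generization. If $T\to Y$ has image in $\Sigma$, then $T\times_Y U\to T$ is an fpqc cover. Hence $X=Y_\Sigma$.
\end{proof}

\subsection{Formal charts}

For the rest of this section, $X$ is a Noetherian algebraic stack whose diagonal is of finite presentation, and $x$ is a point of $\lvert X\rvert$.

\begin{lemma}\label{lemma:field_point}
The point $x$ has a representative $\xi_0\colon T_0=\Spec\kappa\to X$ such that the field $\kappa$ is essentially of finite type over $R$ and $T_0\times_X T_0$ is essentially smooth over $T_0$. The induced morphism from $T_0$ to the schematic image $X_0$ of $\xi_0$ is flat.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:complete_points} to any representative of $x$ and pass to the residue field of $O$. This gives a representative $T=\Spec K\to X$ with $K$ essentially of finite type. The stack associated to the flat groupoid $T\times_X T$ on $T$ is a full substack of $X$. By Proposition~\ref{prop:spreading} it has the form $Y_\Sigma$.

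Choose a smooth cover $Q\to Y$ by an affine scheme and a generic point $q$ of $Q$ over $\Sigma$, and put $T_0=\Spec\cO_{Q,q}$. The scheme $T_0\times_Y T$ is essentially smooth over $K$ and faithfully flat over $T_0$. Hence $T_0$ is reduced, so it is the spectrum of a field. Moreover, $T_0\times_X T_0=T_0\times_Y T_0$ is essentially smooth over $T_0$.

Let $F$ be a coherent sheaf on $X_0$, and put $r=\dim_\kappa\xi_0^\ast F$. The Fitting ideal $\Fit_r(F)$ generates the unit ideal in $\kappa$, and $\Fit_{r-1}(F)$ generates the zero ideal. Since $\cO_{X_0}\to\xi_{0\ast}\cO_{T_0}$ is injective, we get $\Fit_{r-1}(F)=0$. Thus every coherent sheaf on $X_0$ is locally free near $x$, and $\xi_0^\ast$ is exact on $\Coh(X_0)$.
\end{proof}

\begin{prop}\label{prop:formal_chart}
There are a complete Noetherian local ring $B$, whose residue field is essentially of finite type over $R$, and a flat morphism $\Spec B\to X$ which sends the closed point to $x$.
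\end{prop}

\begin{proof}
Let $T_0\to X_0$ be as in Lemma~\ref{lemma:field_point}, let $I$ be the ideal of $X_0$, and let $X_n$ be defined by $I^{n+1}$. We construct flat affine morphisms $T_n\to X_n$ with $T_{n+1}\times_{X_{n+1}}X_n\cong T_n$ by induction.

Let $U'=\Spec A'\to X$ be flat. Put $A'_0=A'/IA'$ and $U'\times_X T_0=\Spec C_0$. Then $C_0$ is flat over $A'_0$, and $C_0\otimes_{A'_0}C_0$ is essentially smooth over $C_0$. By flat base change, the cotangent complex $L$ of $C_0$ over $A'_0$ is the pullback, along the multiplication map, of the cotangent complex of $C_0\otimes_{A'_0}C_0$ over $C_0$. It is therefore a finitely generated projective module in degree zero.

The obstructions, isomorphism classes and automorphisms of flat lifts of $U'\times_X T_n$ to $U'\times_X X_{n+1}$ are governed by the groups
\[
\Ext^i_{C_0}\bigl(L,\,C_0\otimes_{A'_0}(I^{n+1}A'/I^{n+2}A')\bigr)
\]
for $i=2,1,0$ respectively \cite[III.2.1]{ILLUSIE}. So lifts exist, and any two are isomorphic. The modules of automorphisms are compatible with base change in $U'$. By descent along $U\times_X T_0\to T_0$, they have the form $E\otimes_\kappa C_0$ for a vector space $E$ over $\kappa$.

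Choose a lift over the presentation $U$, and an isomorphism between its two pullbacks to $U\times_X U$. The failure of the cocycle condition is a $2$-cocycle in the Amitsur complex of $E$ for the cover $U\times_X T_0\to T_0$. This complex is exact in positive degrees, so the isomorphism can be corrected to a descent datum. This defines $T_{n+1}$.

By Lemma~\ref{lemma:thickening} we have $T_n=\Spec B_n$. The ring $B_n$ is local with residue field $\kappa$, its maximal ideal $IB_n$ is finitely generated, and $B_{n+1}/I^{n+1}B_{n+1}=B_n$. Hence $B=\varprojlim B_n$ is a complete Noetherian local ring, and $B_n$ is its quotient by the $(n+1)$-st power of the maximal ideal. Proposition~\ref{prop:effectivity} gives the desired morphism.
\end{proof}

\subsection{Algebraization of formal charts}

\begin{lemma}\label{lemma:slicing}
Let $B'$ be a Noetherian local ring, and let $y$ be an element of its maximal ideal which is not a zero divisor. A morphism $\xi\colon\Spec B'\to X$ is flat if its restriction to $\Spec B'/yB'$ is flat.
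\end{lemma}

\begin{proof}
Let $F'\subseteq F$ be coherent, and let $K$ be the kernel of $\xi^\ast F'\to\xi^\ast F$. It is a finitely generated $B'$-module. Write $\Spec B'\times_X U=\Spec C$. Then $C$ is faithfully flat over $B'$, so $y$ is not a zero divisor in $C$, and $K\otimes_{B'}C$ is a quotient of $\Tor_1^A(u^\ast(F/F'),C)$. Since $C/yC$ is flat over $A$, multiplication by $y$ is surjective on this Tor module. Hence $K=yK$, and $K=0$.
\end{proof}

\begin{prop}\label{prop:local_chart}
There are a local ring $O$ essentially of finite type over $R$ and a flat morphism $\Spec O\to X$ which sends the closed point to $x$.
\end{prop}

\begin{proof}
Let $\xi\colon\Spec B\to X$ be as in Proposition~\ref{prop:formal_chart}. Choose a homomorphism $R[t_1,\dots,t_m]\to B$ whose image generates the residue field and contains generators of the maximal ideal. Let $P$ be the completed local ring of the polynomial ring at the preimage of this ideal. Then $P\to B$ is surjective, and $R\to P$ is regular because $R$ is quasi-excellent. Fix an exact sequence
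\[
P^b\to P^a\to P\to B\to0 .
\]

By (R4), $P$ is a filtered colimit of essentially smooth local $R$-algebras $P_\lambda$ along local homomorphisms. For large $\lambda$, the first two maps above come from a complex $P_\lambda^b\to P_\lambda^a\to P_\lambda$. Let $B_\lambda$ be the cokernel of its second map, so that $B=\colim B_\lambda$. By Corollary~\ref{cor:complete_points}, $\xi$ factors through a morphism $\Spec B_\lambda\to X$ for some $\lambda$. We show that this morphism is flat, so that we can take $O=B_\lambda$.

Let $P'$ be the localization of $P_\lambda\otimes P$ at the preimage of the maximal ideal of $P$ under the multiplication map. It is a Noetherian local ring, faithfully flat over $P_\lambda$ and essentially smooth over $P$. The kernel of the retraction $P'\to P$ is thus generated by a regular sequence $y_1,\dots,y_r$. Write $B'=B_\lambda\otimes_{P_\lambda}P'=P'/J'$. Then $B'/(y_1,\dots,y_r)=B$.

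The surjection $P^a\to J'\otimes_{P'}P$ vanishes on the image of $P^b$, which is the whole kernel of $P^a\to P$. Hence $J'\otimes_{P'}P\to P$ is injective, that is, $\Tor_1^{P'}(B',P)=0$. This is the first Koszul homology of $y_1,\dots,y_r$ on $B'$, so the sequence is regular on $B'$. Applying Lemma~\ref{lemma:slicing} $r$ times, we find that the composite
\[
\Spec B'\to\Spec B_\lambda\to X
\]
is flat. The first morphism is faithfully flat, so the second is flat.
\end{proof}

\section{Proofs of the main theorems}\label{section:proofs}

\subsection{The algebraization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:algebraization}]
It is clear that iii) implies i). Suppose that $X=Y_\Sigma$ as in ii), and choose a smooth cover $\Spec D\to Y$. Lemma~\ref{lemma:nagata}, applied to the preimage of $\Sigma$, gives a ring of fractions $A$ of $D[t]$ such that $\Spec A\to Y$ is essentially smooth with image $\Sigma$. This is a presentation of $X$ as in iii).

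It remains to deduce ii) from i). Let $x\in\lvert X\rvert$, and let $\Spec O\to X$ be as in Proposition~\ref{prop:local_chart}. By Proposition~\ref{prop:factorization}, this morphism factors through a stack $Z$ which is affine and of finite type over $X$ and is a subfunctor of $S=\Spec D_0$. We choose $D_0\subseteq O$ so large that $O=\cO_{S,s}$ for a point $s\in S$. By Proposition~\ref{prop:coherent}, $Z$ is Noetherian and $Z\to X$ is of finite presentation.

The flat locus of $Z\times_X U\to U$ is open, and its formation commutes with flat base change. It is therefore the preimage of an open subset of $\lvert Z\rvert$. This subset contains $s$, because $Z\times_S\Spec O=\Spec O$ is flat over $X$. Choose an open neighborhood $\Sigma$ of $s$ inside it to which Proposition~\ref{prop:openness} applies. Flat morphisms of finite presentation are open, so the image of $\Sigma$ in $\lvert X\rvert$ is an open neighborhood of $x$.

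Lemma~\ref{lemma:nagata} gives an affine scheme $U_x$, essentially of finite type over $R$, and a flat morphism $U_x\to S$ with image $\Sigma$. It lies in $S_\Sigma\subseteq Z$, and it is flat over $Z$ because $Z\to S$ is a monomorphism. Thus $U_x\to X$ is flat, and its image is an open neighborhood of $x$. Finitely many of these images cover the quasi-compact space $\lvert X\rvert$. The disjoint union of the corresponding $U_x$ is a presentation of $X$ which is essentially of finite type, and Proposition~\ref{prop:spreading} gives ii).
\end{proof}

\subsection{Artin stacks and weakly Tannakian categories}

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
That i) implies ii) is standard \cite[Proposition~4.18]{LMB}. Assume ii). Then the diagonal of $X$ is affine and limit preserving, hence of finite presentation. The presentation $u\colon\Spec A\to X$ factors through the spectrum $V$ of a finitely generated subalgebra of $A$. Since $u^\ast$ is faithful, $V\to X$ is pure. This proves iii).

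Assume iii). Then $X$ is Noetherian, and $V\to X$ is surjective by Lemma~\ref{lemma:flat_pure}. Write $V\times_X U=\Spec C$. The map $A\otimes A\to C\otimes C$ is a composite of two base changes of $A\to C$, so it is pure. The morphism $V\times_X V\to V\times V$ is of finite type and has Noetherian target, so it is of finite presentation. Hence $\Gamma$ becomes finitely presented after base change to $C\otimes C$. By (R1) it is finitely presented over $A\otimes A$, which proves iv).

Assume iv). By Theorem~\ref{thm:algebraization} we have $X=Y_\Sigma$. Let $Q\to Y$ be a smooth cover by an affine scheme. The preimage of $\Sigma$ in $Q$ is the image of the morphism of finite type $V\times_Y Q\to Q$, so it is constructible. It is also stable under generization, hence open. Thus $X$ is an open substack of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tannakian}]
Let $X$ be the stack associated to $(B,\Gamma)$. By \cite[Theorem~2.1.1]{SCHAEPPI}, $\QCoh(X)$ is the category of ind-objects of $\ca{A}$. Part i) follows from Theorem~\ref{thm:algebraization}, since pullback to a presentation is a fiber functor.

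Suppose that $\ca{A}\simeq\Coh(Y)$ as in ii). Passing to ind-objects gives $\QCoh(X)\simeq\QCoh(Y)$, so $X\simeq Y$ by \cite[Theorem~1.2.1]{SCHAEPPI}. The diagonal of $X$ is then of finite type, and a smooth affine cover of $Y$ provides the required functor.

Conversely, suppose that the two conditions in ii) hold, and extend the given functor to a cocontinuous functor $\QCoh(X)\to\Mod_{B'}$. The stack $X$ is an Adams stack, so this extension is $p^\ast$ for a morphism $p\colon\Spec B'\to X$ \cite[Corollary~6.1.3, Theorems~1.3.2 and 1.2.1]{SCHAEPPI}. Let $F\in\ca{A}$. Since $p^\ast$ is faithful on $\ca{A}$, no object of $\ca{A}$ has a nonzero morphism to the kernel of the unit $F\to p_\ast p^\ast F$. The unit is therefore injective for $F\in\ca{A}$, and by passage to filtered colimits for all $F$. Hence $p$ is pure, and $X$ satisfies condition iii) of Theorem~\ref{thm:artin}.
\end{proof}

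\begin{rmk}
The finiteness hypotheses cannot be weakened in the obvious ways. The scheme $\Spec\overline{\mathbb{Q}}$ is Noetherian and its diagonal over $\mathbb{Q}$ is of finite type, but it has no presentation which is essentially of finite type. The universal von Neumann regular algebra over $k[t]$ receives an epimorphism from $k[t]$, so its diagonal over the field $k$ is of finite presentation, but it is not Noetherian. Finally, the classifying stack of an affine group scheme over $k$ which is not of finite type receives a pure morphism from $\Spec k$, but it is not an Artin stack.
\end{rmk}

\end{document}
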